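\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Zur}{\Z_\ell^{\mathrm{ur}}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
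\newcommand{\cO}{\mathcal O}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title{Torsion in geometric isogeny classes of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field. We determine the optimal exponent for bounding the torsion of $B(L)$ by a power of $[L:\Q]$, when the number field $L$ varies and $B$ runs through the whole geometric isogeny class of $A$. It equals the exponent of $A$ alone, and it also bounds the common divisors of the numbers of points on the reductions of $B$. No hypothesis is made on $A$. The method extends the Hindry--Ratazzi formula to all tensor constructions on the Tate module, which gives the optimal exponent for the Brauer group of every K3 surface. For a single torsion point the isogeny class does make a difference: if $A$ is of type III, fully of Lefschetz type and of relative dimension $h\geq3$, the optimal exponent for the degree of such a point drops from $2h-1$ to $h+\frac12$.
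\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$. For each finite extension $L/K$ the group $A(L)_{\tors}$ is finite, and one would like to know how large it can be in terms of the degree of $L$. Sharp answers are known when $A$ is fixed. The aim of this paper is to give sharp answers when the abelian variety also moves, through the infinitely many members of a geometric isogeny class, and when the torsion subgroup is replaced by other finite groups of cohomological origin.

All number fields are taken inside $\Qb$, and $\Gal_L$ denotes $\Gal(\Qb/L)$. The following invariant is due to Ratazzi \cite{Rat}.

\begin{defn}
The exponent $\gamma(A)$ is the infimum of the real numbers $x$ such that $|A(L)_{\tors}|/[L:K]^x$ is bounded as $L$ runs over the finite extensions of $K$.
\end{defn}

Masser \cite{Mas} proved that $\gamma(A)\leq g$, and Ratazzi computed $\gamma(A)$ in the CM case. Hindry and Ratazzi proposed a general formula in terms of Mumford--Tate groups.

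\begin{conj}[\cite{HR10,HR12}]\label{conjHR}
One has $\gamma(A)=\max_{A'}2\dim A'/\dim\MT(A')$, where $A'$ runs over the nonzero abelian subvarieties of $A_{\Qb}$.
\end{conj}

They proved it for products of elliptic curves and, assuming that $A$ is fully of Lefschetz type, for types I and II of Albert's classification \cite{HR10,HR12,HR16}. Cantoral Farf\'an \cite{CF} treated type III. Le Fourn, Lombardo and Zywina \cite{LLZ} proved the formula whenever $A$ satisfies the Mumford--Tate Conjecture, and showed that the two conjectures, taken for all abelian varieties, are equivalent.

The constants in these bounds depend on the integral Tate modules of $A$. Transporting a bound along an isogeny costs a factor that grows with the degree of the isogeny, so it gives nothing uniform on an isogeny class over $\Qb$. For elliptic curves, polynomial bounds on such classes were obtained by Genao \cite{Gen} and by Bourdon and Genao \cite{BG}. Our first theorem gives the optimal exponent in every dimension. We write $\F_w$ for the residue field of a finite place $w$.

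\begin{thm}\label{thmA}
For every $\varepsilon>0$ there is a constant $C=C(A,\varepsilon)$ with the following property. Let $B$ be an abelian variety over a number field $L$ such that $B_{\Qb}$ is isogenous to $A_{\Qb}$. If an integer $m$ divides $|B(\F_w)|$ for all $w$ in a set of places of $L$ of density one, then $m\leq C[L:\Q]^{\gamma(A)+\varepsilon}$. In particular,
\[
|B(L)_{\tors}|\leq C\,[L:\Q]^{\gamma(A)+\varepsilon}.
\]
\end{thm}

The exponent cannot be lowered, even for $B=A$. The bound on $m$ is stronger than the bound on torsion: Katz \cite{Katz} showed that, in dimension at least $3$, a common divisor of the $|B(\F_w)|$ need not come from torsion on any variety $L$-isogenous to $B$.

Moving in the isogeny class amounts to changing the lattices in the rational Tate modules $V_\ell=V_\ell(A)$. Our estimates depend only on the rational representations, and for this reason they apply to the motives constructed from $A$. Let $G_\ell\subset\GL(V_\ell)$ be the identity component of the $\ell$-adic monodromy group. For a representation $U$ of an algebraic group $G$, let $G_U$ be the image of $G$ in $\GL(U)$.

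\begin{defn}\label{defsystem}
A tensor system for $A$ is a family $R=(R_\ell)_\ell$ of $\Gal_K$-stable subspaces $R_\ell\subset V_\ell^{\otimes a}\otimes(V_\ell^\vee)^{\otimes b}$, not all zero, such that $a,b$ are independent of $\ell$ and $G_\ell$ fixes no nonzero vector of $R_\ell$. We put
\[
\beta(R)=\max_\ell\ \max_{0\neq U\subset R_\ell}\frac{\dim U}{\dim (G_\ell)_U},
\]
where $U$ runs over the subrepresentations of $G_\ell$.
\end{defn}

\begin{thm}\label{thmB}
Let $R$ be a tensor system and let $\varepsilon>0$. There is a constant $C=C(A,R,\varepsilon)$ such that, for every finite extension $L/K$ and all $\Gal_L$-stable lattices $\Lambda_\ell\subset R_\ell$,
\[
\prod_\ell\big|(R_\ell/\Lambda_\ell)^{\Gal_L}\big|\leq C\,[L:K]^{\beta(R)+\varepsilon}.
\]
The exponent $\beta(R)$ is optimal for each fixed family of $\Gal_K$-stable lattices.
\end{thm}

For $R=V:=(V_\ell)_\ell$ this gives $\gamma(A)=\beta(V)$, and we recover \cite[Theorem 1.1]{LLZ} by a different proof. For K3 surfaces the exponent can be made explicit.

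\begin{cor}\label{corK3}
Let $X$ be a K3 surface over $K$. Let $T$ be the rational transcendental Hodge structure of $X_{\mathbb C}$, let $E$ be its field of endomorphisms, and put $t=\dim_ET$. The optimal exponent for bounding $|\Br(X_{\Qb})^{\Gal_L}|$ by a power of $[L:K]$ is
\[
\frac2{t-1}\ \text{ if $E$ is totally real},\qquad \frac2t\ \text{ if $E$ is a CM field}.
\]
\end{cor}

Theorem \ref{thmA} might suggest that no exponent of this kind changes on passing to the isogeny class. This is false, and type III provides the example. Suppose that $A$ is geometrically simple of type III, and that the center of its endomorphism algebra has degree $e$. Its relative dimension is $h=g/2e$. We say that $A$ is \emph{fully of Lefschetz type} if it satisfies the Mumford--Tate Conjecture and its Hodge group is a form of $\mathrm{SO}_{2h}^{\,e}$. For $h\geq 3$, the optimal lower bound for the degree of a point of order $m$ on $A$ itself is then $m^{2h-1-\varepsilon}$ (Remark \ref{remfixed}).

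\begin{thm}\label{thmC}
Let $A$ be geometrically simple of type III, fully of Lefschetz type and of relative dimension $h\geq3$. There is a constant $c_1=c_1(A)>0$ such that, if $B/L$ is isogenous to $A$ over $\Qb$ and $B(L)$ has a point of order $m$, then
\[
[L:\Q]\geq c_1^{\,\omega(m)+1}\,m^{h+\frac12}.
\]
Here $\omega(m)$ is the number of primes dividing $m$. Conversely, there are such triples $(B,L,m)$ with $m\to\infty$ and $[L:\Q]\ll_A m^{h+\frac12}$.
\end{thm}

\begin{remark}
We do not prove the Mumford--Tate Conjecture, so Conjecture \ref{conjHR} is not settled here. Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{corK3} are unconditional.
\end{remark}

The paper is organized as follows. Section \ref{sec2} contains the two main tools. The first compares the stabilizer of an arbitrary lattice with its stabilizer in the Lie algebra. The second bounds the divisibility of a determinant on a lattice of the Lie algebra. Section \ref{sec3} collects known properties of the Galois representations. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec4}, Theorem \ref{thmC} in Section \ref{sec5}, and Corollary \ref{corK3} in Section \ref{sec6}.

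\section{Group lemmas}\label{sec2}

Let $v$ be the valuation of $\Qb_\ell$ with $v(\ell)=1$, and let $\Zur$ be the ring of integers of the maximal unramified extension of $\Ql$.

\subsection{The stabilizer of a lattice}

Let $T$ be a lattice in a $\Ql$-vector space $V$, and let $G\subset\GL(V)$ be a connected reductive group with Lie algebra $\fg$. Let $\cG$ be its Zariski closure in $\GL(T)$, and put $\cK=\cG(\Zl)$ and $\fg_0=\fg\cap\End(T)$.

Let $M$ be a representation of $G$, and put $n=\dim V+\dim M$. Consider the subgroups of a maximal torus defined by sets of equations $\chi=\chi'$, where $\chi,\chi'$ are weights of $V\oplus M$. There are finitely many of them. Let $e_0\geq1$ be an integer which kills all their component groups. For a lattice $\cM\subset M$ put
\[
\cK_\cM=\{x\in\cK: x\cM=\cM\},\qquad \fg_\cM=\{X\in\fg_0:X\cM\subset\cM\}.
\]
Polynomial lower bounds for indices such as $[\cK:\cK_\cM]$ occur in the work of Richard and Yafaev \cite{RY}. We need a bound with no loss in the exponent.

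\begin{lemma}\label{lemstab}
There is a constant $c>0$ such that, for every lattice $\cM\subset M$,
\[
[\cK:\cK_\cM]\geq c\,[\fg_0:\fg_\cM].
\]
If $\cG$ is smooth with connected special fiber and $\ell>\max(2n,e_0)$, then $c$ can be chosen to depend only on $n$ and $e_0$.
\end{lemma}

\begin{proof}
For $s$ large, the exponential is a bijection from $\ell^s\fg_0$ onto an open subgroup of $\cK$, and it preserves normalized Haar measures. Increasing $s$, we may assume that for $X\in\ell^s\fg_0$ the element $\exp X$ acts on $M$ as $1+\ell b$, where $b$ has integral characteristic polynomial, and that $X$ acts as $\log(1+\ell b)$. This logarithm lies in $\Zl[b]\subset\ell^{-n}\Zl[\ell b]$. So $\exp X\in\cK_\cM$ implies $\ell^nX\in\fg_\cM$. This proves the first assertion, with $c=\ell^{-(n+s)\dim G}$.

For the second assertion, let $\cH$ be the group smoothening of the Zariski closure of $G$ in $\GL(T)\times\GL(\cM)$ \cite[\S7.1, Theorem 5]{BLR}. It is a smooth affine group scheme over $\Zl$ with generic fiber $G$. The group $\cH(\Zur)$ consists of the elements of $G(\Zur[1/\ell])$ that preserve $T\otimes\Zur$ and $\cM\otimes\Zur$. Thus $\cH(\Zl)=\cK_\cM$, and $\Lie\cH\subset\fg_\cM$. Smoothness also gives
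\begin{equation}\label{etoffe}
\cO(\cH)=\{f\in\Ql[G]: f(\cH(\Zur))\subset\Zur\}.
\end{equation}
A smooth group scheme $\cH$ has volume $|\cH(\F_\ell)|\ell^{-\dim G}$ for the measure attached to $\Lie\cH$ \cite[Theorem 2.2.5]{Weil}. Hence
\[
[\cK:\cK_\cM]=\frac{|\cG(\F_\ell)|}{|\cH(\F_\ell)|}\,[\fg_0:\Lie\cH]\geq\frac{|\cG(\F_\ell)|}{|\cH(\F_\ell)|}\,[\fg_0:\fg_\cM].
\]
A connected linear group of dimension $d$ over $\F_\ell$ has between $(\ell-1)^d$ and $(\ell+1)^d$ points \cite[Lemma 3.5]{Nori}. It therefore suffices to bound the order of $\Pi=\cH(\F_\ell)/\cH_{\F_\ell}^\circ(\F_\ell)$, which is a quotient of $\cK_\cM$. Every element of $\cK_\cM$ is a product $su$ of commuting elements of $\cK_\cM$, where $s$ has finite order prime to $\ell$ and $u$ generates a pro-$\ell$ group. We consider the two factors separately.

Let $a$ be the endomorphism $u-1$ of $T\oplus\cM$. It is nilpotent modulo $\ell$, so $a^n\in\ell\Zl[a]$ by the Cayley--Hamilton theorem. Since $\ell>2n$, the elements $a^j/j!$ lie in $\Zl[a]$ and tend to $0$. Thus
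\[
u^t=\sum_{j\geq0}t(t-1)\cdots(t-j+1)\,\frac{a^j}{j!}
\]
has entries in the ring $\Zl\langle t\rangle$ of restricted power series. It satisfies the equations of $G$, because it does so for all $t\in\Z$. Therefore $u^t\in\cH(\Zur)$ for all $t\in\Zur$. For $f\in\cO(\cH)$, the series $f(u^t)\in\Zl\langle t\rangle[1/\ell]$ takes integral values on $\Zur$, so it has integral coefficients. Reduction modulo $\ell$ gives a morphism $\mathbb A^1\to\cH_{\F_\ell}$ joining $1$ to the reduction of $u$. So $u$ is trivial in $\Pi$.

Choose a maximal torus of $G$ over $\Ql$ containing $s$. Let $S$ be its subgroup defined by the equations $\chi=\chi'$, for all weights $\chi,\chi'$ of $V\oplus M$ with $\chi(s)=\chi'(s)$. It is defined over $\Ql$, and $s^{e_0}\in S^\circ$. The group $S$ acts by scalars on each eigenspace of $s$, and these eigenspaces decompose $(T\oplus\cM)\otimes\Zur$. Hence $S^\circ$ extends to a torus $\mathcal S$ over $\Zl$ with $\mathcal S(\Zur)\subset\cH(\Zur)$. By \eqref{etoffe} and its analogue for $\mathcal S$, the inclusion $S^\circ\subset G$ extends to a morphism $\mathcal S\to\cH$. So $s^{e_0}$ is trivial in $\Pi$.

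It follows that $e_0$ kills $\Pi$. Let $q$ be a prime dividing $e_0$. A Sylow $q$-subgroup of $\Pi$ is a quotient of a Sylow pro-$q$ subgroup of $\cK_\cM$, which is finite because $q\neq\ell$. By Jordan's theorem, this finite linear group has an abelian subgroup whose index is bounded in terms of $n$. The abelian subgroup is generated by $n$ elements, so its image in $\Pi$ has order at most $e_0^n$. This bounds $|\Pi|$.
\end{proof}

\subsection{Determinants on a lattice}

Let $G$ be a connected reductive group over a field $k$ of characteristic $0$, and let $R\neq0$ be a representation with $R^G=0$. Let $\beta$ be the maximum of $\dim U/\dim G_U$ over the nonzero subrepresentations $U$ of $R\otimes\overline k$.

\begin{lemma}\label{lemrat}
The maximum is attained by a subrepresentation defined over $k$.
\end{lemma}

\begin{proof}
For an ideal $\fh$ of $\Lie G\otimes\overline k$, let $R^\fh\subset R\otimes\overline k$ be the subspace killed by $\fh$, and put $\delta(\fh)=\dim R^\fh-\beta\codim\fh$. Then $\delta\leq0$, and $\delta$ vanishes on some proper ideal. Since $R^\fh\cap R^{\fh'}=R^{\fh+\fh'}$ and $R^\fh+R^{\fh'}\subset R^{\fh\cap\fh'}$, we have
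\[
\delta(\fh\cap\fh')+\delta(\fh+\fh')\geq\delta(\fh)+\delta(\fh').
\]
So there is a smallest ideal $\fh$ with $\delta(\fh)=0$. It is proper and Galois stable, and we take $U=R^\fh$.
\end{proof}

For the rest of this section $G$ is split over $k=\Q$. Write $\fg=\fz\oplus\fs_1\oplus\dots\oplus\fs_p$, where $\fz$ is the center and the $\fs_i$ are simple. Let
\[
\fg_\Z=\fz_\Z\oplus\fs_{1,\Z}\oplus\dots\oplus\fs_{p,\Z},
\]
where $\fz_\Z$ is the lattice of central cocharacters and $\fs_{i,\Z}$ is spanned by a Chevalley basis. Write $R=\bigoplus_jU_j$ with $U_j$ absolutely irreducible, and let $\chi_j$ be the linear form by which $\fz$ acts on $U_j$.

For $r\geq1$ we define polynomials on $\fg\otimes M_r(\Q)$ by
\[
P_{r,j}(X)=\det(X\mid U_j\otimes\Q^r),\qquad P_r=\prod_jP_{r,j}.
\]
We call $r$ \emph{admissible} if $P_{r,j}$ is not identically zero on $\fs_i\otimes M_r(\Q)$ whenever $\fs_i$ acts nontrivially on $U_j$.

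\begin{lemma}\label{lemadm}
Some $r$ is admissible. If each $\fs_i$ has no zero weight in the $U_j$ on which it acts nontrivially, then $r=1$ is admissible.
\end{lemma}

\begin{proof}
For the second assertion, restrict $P_{1,j}$ to a Cartan subalgebra of $\fs_i$.

For the first, it suffices to treat one pair $(i,j)$, because $r$ may be replaced by any multiple. The restriction of $U_j$ to $\fs_i$ is a multiple of a nontrivial irreducible module $U$, whose Casimir eigenvalue $c(U)$ is nonzero. Let $U'$ be irreducible of highest weight $\lambda$, and let $(X_a),(X^a)$ be dual bases of $\fs_i$ for the Killing form. The highest weights of $U\otimes U'$ have the form $\lambda+\mu$, with $\mu$ a weight of $U$. On the corresponding constituent, $\sum_aX_a\otimes X^a$ acts by
\[
\langle\mu,\lambda+\rho\rangle+\tfrac12\big(\langle\mu,\mu\rangle-c(U)\big),
\]
where $\rho$ is the half-sum of the positive roots. All these numbers are nonzero if $\lambda$ avoids finitely many hyperplanes. Take $r=\dim U'$.
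\end{proof}

Let $F/\Ql$ be a finite extension with ring of integers $\cO$. A \emph{norm} on $\fg_F$ is a function of the form
\[
\nu\Big(\sum_kx_ke_k\Big)=\min_k\,(v(x_k)-c_k),
\]
where $(e_k)$ is a basis, said to split $\nu$, and the $c_k$ are real. A lattice $\fL$ defines a norm $\nu_\fL$, by taking a basis of $\fL$ and $c_k=0$. Let $\nu_0$ be the norm of $\fg_\Z\otimes\cO$. Then $\fL\subset\fg_\Z\otimes\cO$ if and only if $\nu_\fL\leq\nu_0$. Put
\[
\cov(\nu)=\sum_kc_k+v(\det(e_k)),
\]
the determinant being taken with respect to a basis of $\fg_\Z$.

For a polynomial $P$ on $\fg_F\otimes M_r$, let $v_\nu(P)$ be the infimum of $v(P(\sum_ke_k\otimes Y_k))$ over the matrices $Y_k\in M_r(\Qb_\ell)$ whose entries have valuation at least $c_k$. Neither $\cov(\nu)$ nor $v_\nu$ depends on the splitting basis. The function $v_\nu$ is a Gauss valuation. In particular $v_\nu(PQ)=v_\nu(P)+v_\nu(Q)$, and for a fixed basis $v_\nu(P)$ is a minimum of affine functions of $(c_k)$. When $\nu=\nu_\fL$ we write $\cov(\fL)$ and $v_\fL$.

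\begin{thm}\label{thmdet}
Let $r$ be admissible. There is an integer $N\geq1$, depending only on $(G,R,r)$, such that for all $\ell$, all $F$ and all lattices $\fL\subset\fg_\Z\otimes\cO$,
\[
v_\fL(P_r)\leq r\beta\cov(\fL)+v(N).
\]
\end{thm}

The proof uses the principle behind Kempf's theory of instability \cite{Kempf}: an extremal object which is unique inherits all the symmetries of the problem.

\begin{proof}
Put $\Phi(\nu)=v_\nu(P_r)-r\beta\cov(\nu)$. Below, $N_1,N_2,N_3$ denote positive integers depending only on $(G,R,r)$.

\textbf{Part 1. Reduction to an invariant norm.} Any two norms have a common splitting basis. The Euclidean distance between their vectors $(c_k)$ makes the set of norms a complete CAT(0) space, in which geodesics are given by linear interpolation of these vectors. This space is the extended building of $\GL(\fg_F)$ \cite{BT}. The function $\Phi$ is continuous, and it is concave along geodesics. In a splitting basis the condition $\nu\leq\nu_0$ reads $c_k\geq-\nu_0(e_k)$ for all $k$. Therefore
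\[
\mathcal C=\{\nu:\nu\leq\nu_0,\ \Phi(\nu)\geq\Phi(\nu_\fL)\}
\]
is nonempty, closed and convex.

Let $\Delta\subset\GL(\fg_\Z)$ be generated by the $\exp(\ad e_\alpha)$, where $e_\alpha$ runs over the root vectors of the Chevalley bases. It preserves $\nu_0$, $\cov$ and $P_r$, so it preserves $\mathcal C$. There is a unique point $\nu$ of $\mathcal C$ nearest to $\nu_0$ \cite[II.2.4]{BH}, and this point is fixed by $\Delta$. It suffices to bound $\Phi(\nu)$.

\textbf{Part 2. The shape of an invariant norm.} We have $\nu(aX)\geq\nu(X)$ for every $a$ in the $\cO$-span of $\Delta$. The $\Q$-span of $\Delta$ is an algebra containing all the $\ad e_\alpha$. By Burnside's theorem it contains each $\End(\fs_i)$, extended by zero on the other summands of $\fg$. So the $\Z$-span of $\Delta$ contains each $N_1\End(\fs_{i,\Z})$, for some $N_1$.

This has two consequences. First, the projections onto $\fz$ and onto the $\fs_i$ decrease $\nu$ by at most $v(N_1)$. Secondly, the values of $\nu$ at two primitive vectors of $\fs_{i,\Z}\otimes\cO$ differ by at most $v(N_1)$. Hence there are real numbers $a_i\geq0$ with
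\[
\nu_0-a_i\leq\nu\leq\nu_0-a_i+v(N_1)\quad\text{on }\fs_{i,F}.
\]
Let $\nu'$ be the direct sum of the norm $\nu|_{\fz_F}$ and the norms $(\nu_0-a_i)|_{\fs_{i,F}}$. Then $\nu'\leq\nu\leq\nu'+2v(N_1)$. The first inequality gives $v_\nu(P_r)\leq v_{\nu'}(P_r)$, and the second bounds $\cov(\nu')-\cov(\nu)$. Thus
\begin{equation}\label{eqphi}
\Phi(\nu)\leq\Phi(\nu')+2r\beta\,v(N_1)\dim\fg.
\end{equation}

\textbf{Part 3. Computation for $\nu'$.} Put $b_j=v_{\nu'}(\chi_j)\in[0,\infty]$. Let $t_j$ be the minimum of $b_j$ and of the $a_i$ for which $\fs_i$ acts nontrivially on $U_j$. It is finite because $U_j$ is nontrivial. Restrict $P_{r,j}$ to $\fz\otimes1$ or to $\fs_i\otimes M_r$, according to where the minimum is attained. Since $r$ is admissible, this gives
\begin{equation}\label{eqt}
v_{\nu'}(P_r)\leq r\sum_jt_j\dim U_j+v(N_2).
\end{equation}

Order the nonzero $\chi_j$ by decreasing $b_j$, and let $J$ index those which are not in the span of their predecessors. For every $t$, the family $\{\chi_j:b_j>t\}$ has rank $|\{j\in J:b_j>t\}|$. Apply the definition of $\beta$ to $\bigoplus_{t_j>t}U_j$. We get
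\[
\sum_{t_j>t}\dim U_j\leq\beta\Big(\sum_{a_i>t}\dim\fs_i+|\{j\in J:b_j>t\}|\Big).
\]
Integration over $t\geq0$ yields
\begin{equation}\label{eqint}
\sum_jt_j\dim U_j\leq\beta\Big(\sum_ia_i\dim\fs_i+\sum_{j\in J}b_j\Big).
\end{equation}
Complete $(\chi_j)_{j\in J}$ to a basis of $\fz^\vee$ using coordinate forms of $\fz_\Z$. These forms have $v_{\nu'}\geq0$, since $\nu'\leq\nu_0$. The determinant of this basis on $\fz_\Z$ belongs to a fixed finite set of nonzero integers. Expanding the determinant on a basis that splits $\nu'|_{\fz_F}$ gives
\[
\sum_{j\in J}b_j\leq\cov(\nu'|_{\fz_F})+v(N_3).
\]
Together with \eqref{eqt} and \eqref{eqint}, this shows that $\Phi(\nu')\leq v(N_2)+r\beta v(N_3)$. We conclude by \eqref{eqphi}.
\end{proof}

\section{Galois representations}\label{sec3}

Let $\rho_\ell:\Gal_K\to\GL(T_\ell)$ be the representation on the Tate module of $A$, and let $\Gamma_\ell$ be its image. Let $\cG_\ell$ be the Zariski closure of $G_\ell$ in $\GL(T_\ell)$, and put $\fg_\ell=\Lie G_\ell\cap\End(T_\ell)$. We use the following known results.

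\begin{thm}\label{thmknown}
After replacing $K$ by a finite extension, the following hold.
\begin{enumerate}
\item For every $\ell$, the group $G_\ell$ is reductive and $\Gamma_\ell$ is an open subgroup of $G_\ell(\Ql)$ \cite{Fal,Bog,SerIV}.
\item The map $\Gal_K\to\prod_\ell\Gamma_\ell$ is surjective \cite{Ser13}.
\item The character group of a maximal torus of $G_{\ell,\Qb_\ell}$, together with the multiset of weights of $V_\ell$, is independent of $\ell$ up to isomorphism \cite{SerIV}.
\item For $\ell$ large, $\cG_\ell$ is a reductive group scheme over $\Zl$. The index $[\cG_\ell(\Zl):\Gamma_\ell]$ is bounded independently of $\ell$ \cite{SerIV,Win}; see also \cite{Zyw}.
\item Each simple factor of $\Lie G_{\ell,\Qb_\ell}$ acts on each irreducible constituent of $V_\ell\otimes\Qb_\ell$ either trivially or by a multiple of a minuscule representation \cite[\S4 and Corollary 5.11]{Pink}.
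\end{enumerate}
\end{thm}

Replacing $K$ by a fixed finite extension only changes the constants in our statements. We assume from now on that (1)--(5) hold.

Let $R$ be a tensor system. The roots of $G_\ell$ are differences of weights of $V_\ell$, and the corresponding reflections are determined by the way they permute these weights. So by (3) there are finitely many possible root data, and finitely many possible characters for $R_\ell$. Thus, over a finite extension $F/\Ql$, the pair $(G_\ell,R_\ell)$ becomes isomorphic to one of finitely many split pairs defined over $\Q$.

For $\ell$ large, (4) allows us to choose the isomorphism so that it identifies $\cG_{\ell,\cO}$ with a Chevalley group scheme, and then $\fg_\ell\otimes\cO=\fg_\Z\otimes\cO$. For each remaining $\ell$ these two lattices are commensurable, and we apply Theorem \ref{thmdet} after multiplying by a fixed power of $\ell$. By Lemmas \ref{lemrat} and \ref{lemadm}, we obtain an integer $r$ and a constant $C_1$, independent of $\ell$, such that
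\begin{equation}\label{eqlie}
\ell^{\,v_\fL(P_r)/r}\leq C_1[\fg_\ell:\fL]^{\beta(R)}\qquad\text{for every lattice }\fL\subset\fg_\ell.
\end{equation}
The family $V$ is a tensor system, since no Frobenius eigenvalue on $V_\ell$ is a root of unity. A nontrivial minuscule representation has no zero weight, so (5) shows that we may take $r=1$ when $R=V$.

Next let $(M_\ell)$ be representations of the $G_\ell$ of bounded dimension, whose weights are sums of a bounded number of weights of $V_\ell\oplus V_\ell^\vee$. By (3), the integers $n$ and $e_0$ of Lemma \ref{lemstab} are bounded independently of $\ell$. That lemma and (4) give a constant $C_2$, independent of $\ell$, with the following property: if an open subgroup $\Gamma\subset\Gamma_\ell$ preserves a lattice $\cM\subset M_\ell$, then
\begin{equation}\label{eqgroup}
[\fg_\ell:\{X\in\fg_\ell:X\cM\subset\cM\}]\leq C_2[\Gamma_\ell:\Gamma].
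\end{equation}

\begin{lemma}\label{lemfix}
There is a constant $C_3$, independent of $\ell$, with the following property. Let $\Lambda\subset\Lambda'$ be lattices in $R_\ell$. Let $\Gamma\subset\Gamma_\ell$ be an open subgroup which preserves them and acts trivially on $\Lambda'/\Lambda$. Then $\fL=\{X\in\fg_\ell:X\Lambda'\subset\Lambda\}$ satisfies
\[
[\fg_\ell:\fL]\leq C_3[\Gamma_\ell:\Gamma].
\]
\end{lemma}

\begin{proof}
Let $G_\ell$ act on $M_\ell=R_\ell\oplus R_\ell$ naturally on the first summand and trivially on the second. Apply \eqref{eqgroup} to $\cM=\{(x,y)\in\Lambda'\oplus\Lambda':x-y\in\Lambda\}$.
\end{proof}

\section{Main results and proofs}\label{sec4}

We begin with the estimates at one prime.

\begin{prop}\label{proplocal}
Let $R$ be a tensor system. There is a constant $C_4$ such that the following hold for every $\ell$ and every open subgroup $\Gamma\subset\Gamma_\ell$.
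\begin{enumerate}
\item For every $\Gamma$-stable lattice $\Lambda\subset R_\ell$, one has $|(R_\ell/\Lambda)^\Gamma|\leq C_4[\Gamma_\ell:\Gamma]^{\beta(R)}$.
\item If $\ell^k$ divides $\det(x-1\mid V_\ell)$ for all $x\in\Gamma$, then $\ell^k\leq C_4[\Gamma_\ell:\Gamma]^{\beta(V)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Lambda'/\Lambda$ be a finite subgroup of $(R_\ell/\Lambda)^\Gamma$, and let $\fL$ be as in Lemma \ref{lemfix}. An element of $\fL\otimes M_r(\overline\Z_\ell)$ maps $\Lambda'\otimes\overline\Z_\ell^{\,r}$ into $\Lambda\otimes\overline\Z_\ell^{\,r}$. Its determinant is therefore divisible by $[\Lambda':\Lambda]^r$. So $[\Lambda':\Lambda]\leq\ell^{v_\fL(P_r)/r}$, and the bound follows from \eqref{eqlie} and Lemma \ref{lemfix}.

(2) Let $M_\ell\subset\Ql[G_\ell]$ consist of the restrictions of the polynomials of degree at most $2g$ on $\End(V_\ell)$. The group $G_\ell$ acts on it by right translation. Since $\Gamma$ is compact and Zariski dense in $G_\ell$, the set
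\[
\cM=\{f\in M_\ell:f(\Gamma)\subset\Zl\}
\]
is a $\Gamma$-stable lattice. It contains $f_0(x)=\ell^{-k}\det(x-1)$. Let $\fL$ be the stabilizer of $\cM$ in $\fg_\ell$. For $X\in\fL\otimes\overline\Z_\ell$, the function $X^{2g}f_0$ lies in $\cM\otimes\overline\Z_\ell$, so its value at $1$ is integral. This value is
\[
\frac{d^{2g}}{dt^{2g}}\Big|_{t=0}\ell^{-k}\det(e^{tX}-1)=(2g)!\,\ell^{-k}\det X.
\]
Hence $\ell^k\leq(2g)!\,\ell^{v_\fL(P_1)}$. Now apply \eqref{eqlie} with $R=V$ and $r=1$, and then \eqref{eqgroup}.
\end{proof}

For a finite extension $L/K$, Theorem \ref{thmknown}(2) gives
\begin{equation}\label{eqindep}
\prod_\ell[\Gamma_\ell:\rho_\ell(\Gal_L)]\leq[L:K].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $m$ be the product of the numbers $|(R_\ell/\Lambda_\ell)^{\Gal_L}|$ over any finite set of primes. By Proposition \ref{proplocal}(1) and \eqref{eqindep},
\[
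m\leq C_4^{\,\omega(m)}[L:K]^{\beta(R)}.
\]
Since $C_4^{\,\omega(m)}\ll_\eta m^\eta$ for every $\eta>0$, the upper bound follows.

To prove optimality, fix $\Gal_K$-stable lattices $\Lambda_\ell$. Choose $\ell$ and $U\subset R_\ell$ attaining $\beta(R)$, and put $\Lambda=U\cap\Lambda_\ell$ and $d=\dim(G_\ell)_U$. Let $L_j$ be the field cut out by $\ell^{-j}\Lambda/\Lambda$. The Galois action on $\Lambda$ factors through a compact $\ell$-adic Lie subgroup of $\GL(\Lambda)$ of dimension $d$, so $[L_j:K]\ll\ell^{jd}$. On the other hand, $(R_\ell/\Lambda_\ell)^{\Gal_{L_j}}$ has order at least $\ell^{j\dim U}=\ell^{jd\beta(R)}$. So no exponent smaller than $\beta(R)$ is possible.
\end{proof}

Taking $R=V$ and $\Lambda_\ell=T_\ell$, we obtain
\begin{equation}\label{eqgamma}
\gamma(A)=\beta(V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $L'$ be the compositum of $K(A[3])$ and $L(B[3])$. Then $[L':K]\ll_g[L:\Q]$. All homomorphisms between $A$ and $B$ are defined over $L'$ \cite{Sil}, so $V_\ell(B)\simeq V_\ell$ as representations of $\Gal_{L'}$.

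For a place $w\nmid\ell$ of good reduction, $|B(\F_w)|=\det(\mathrm{Frob}_w-1\mid V_\ell(B))$. By Chebotarev's theorem, $m$ divides $\det(\sigma-1\mid V_\ell(B))$ in $\Zl$ for every $\sigma\in\Gal_L$. We may therefore apply Proposition \ref{proplocal}(2) to $\rho_\ell(\Gal_{L'})$, for each $\ell$ dividing $m$. With \eqref{eqindep} and \eqref{eqgamma} this gives
\[
m\leq C_4^{\,\omega(m)}[L':K]^{\gamma(A)},
\]
and the bound on $m$ follows as before. Finally, $B(L)_{\tors}$ injects into $B(\F_w)$ for almost all $w$, so we may take $m=|B(L)_{\tors}|$.
\end{proof}

\begin{remark}
Suppose that $G_\ell=\MT(A)_{\Ql}$ for all $\ell$. By Lemma \ref{lemrat}, the maximum $\beta(V)$ is attained by a rational Hodge substructure of $H_1(A(\mathbb C),\Q)$, that is, by an abelian subvariety. Then \eqref{eqgamma} is the formula of Conjecture \ref{conjHR}, as proved in \cite{LLZ}. For a simple variety of type III which is fully of Lefschetz type, with $h\geq3$, the exponent in Theorem \ref{thmA} is thus the value $4eh/(1+eh(2h-1))$ found in \cite{CF}.
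\end{remark}

\section{Degree of the extension generated by a torsion point}\label{sec5}

Let $F/\Ql$ be finite, with ring of integers $\cO$. For a square matrix $Q$ over $F$, let $d_1(Q)\leq d_2(Q)\leq\cdots$ be the valuations of its elementary divisors. The least valuation of an $i\times i$ minor is $d_1+\dots+d_i$. One has $d_i(Q)>0$ if and only if $Q$ differs from a matrix of rank less than $i$ by a matrix with entries in the maximal ideal of $\cO$.

For $\psi\in M_n(F)$, let $D_\psi$ be the endomorphism $x\wedge y\mapsto\psi x\wedge y+x\wedge\psi y$ of $\bigwedge^2F^n$.

\begin{lemma}\label{lemwedge}
If $n\geq4$ is even, then $d_{n-1}(D_\psi)\leq v(\tr\psi)$.
\end{lemma}

\begin{proof}
This is clear if $\psi$ is scalar. Otherwise write $\psi=c+\lambda\psi'$, where $c,\lambda\in F$ and $\psi'\in M_n(\cO)$ has nonscalar reduction. Then $D_\psi=2c+\lambda D_{\psi'}$. If $v(2c)<v(\lambda)$, all the $d_i$ equal $v(2c)$, and $v(\tr\psi)\geq v(2c)$ because $n$ is even.

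In the remaining case we rescale so that $\lambda=1$. Then $D_\psi$ is integral. Choose a basis $(e_i)$ of $\cO^n$ with $\psi'e_1=e_2$, and choose $\pi\in\cO$ of valuation $d_{n-1}(D_\psi)$. Modulo $\pi$, the image $I$ of $D_\psi$ is generated by $n-2$ elements. For $j\geq3$ we have
\[
D_\psi(e_1\wedge e_j)\in e_2\wedge e_j+e_1\wedge\cO^n.
\]
So the coordinates along the $e_2\wedge e_j$, for $j\geq3$, map $I$ onto $(\cO/\pi)^{n-2}$. This map is then an isomorphism, and $I$ is spanned by the $D_\psi(e_1\wedge e_j)$ with $j\geq3$.

The vector $D_\psi(e_1\wedge e_2)$ lies in $e_1\wedge\cO^n$, so it vanishes modulo $\pi$. Its coordinate along $e_1\wedge e_2$ is $\psi_{11}+\psi_{22}$. For $3\leq i<j$, the coordinate along $e_i\wedge e_j$ vanishes on $I$, and its value on $D_\psi(e_i\wedge e_j)$ is $\psi_{ii}+\psi_{jj}$. Thus $\pi$ divides $\tr\psi=(\psi_{11}+\psi_{22})+(\psi_{33}+\psi_{44})+\cdots$.
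\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $n=2h\geq6$. Over a suitable number field $F_0$ we have
\[
H_1(A(\mathbb C),F_0)=\bigoplus_{\sigma=1}^eW_\sigma^{\oplus2},\qquad \Lie\MT(A)\otimes F_0=F_0\oplus\fh,\qquad\fh=\bigoplus_\sigma\so(W_\sigma),
\]
where $W_\sigma=F_0^n$ carries the standard symmetric form; see \cite{BGK}. For each $\ell$, let $F$ be a completion of $F_0$ above $\ell$, and put $\fh_0=\bigoplus_\sigma\so_n(\cO)$. The lattices $\fg_\ell\otimes\cO$ and $\cO\oplus\fh_0$ are commensurable for all $\ell$, and equal for almost all $\ell$. In this proof, covolumes are taken relative to $\cO\oplus\fh_0$ and to $\fh_0$.

\textbf{Part 1. The lower bound.} Let $L'$ be as in the proof of Theorem \ref{thmA}. Suppose that $\ell^k$ exactly divides $m$, with $k\geq1$. The Tate module of $B$ is a lattice $\Lambda\subset V_\ell$ stable under $\Gamma=\rho_\ell(\Gal_{L'})$. There is an $x\in V_\ell$ whose class modulo $\Lambda$ has order $\ell^k$ and is fixed by $\Gamma$. Apply Lemma \ref{lemfix} to $\Lambda'=\Lambda+\Zl x$ and extend scalars to $\cO$. For finitely many $\ell$, multiply the resulting lattice by a fixed power of $\ell$. We obtain a lattice $\fL\subset\cO\oplus\fh_0$ with
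\[
\fL\Lambda'\subset\Lambda\otimes\cO,\qquad\ell^{\cov(\fL)}\ll_A[\Gamma_\ell:\Gamma].
\]
By \eqref{eqindep} it suffices to prove that
\begin{equation}\label{eqgoal}
\cov(\fL)\geq\frac{n+1}2\,k-v(N),
\end{equation}
for an integer $N\geq1$ depending only on $n$.

Since $\ell^kx$ is primitive in $\Lambda$, there is a linear form $x^*$ on $V_\ell$ with $x^*(x)=1$ and $x^*(\Lambda)\subset\ell^k\Zl$. Put $f(a)=x^*(ax)$ for $a\in\End(V_\ell\otimes F)$. Then
\[
f(1)=1,\qquad f(X),\ f(XY)\in\ell^k\cO\quad\text{for }X,Y\in\fL.
\]
Let $\fM\subset\fh_0$ be the projection of $\fL\cap\ker f$. The automorphism $(z,X)\mapsto(z+f(X),X)$ of $F\oplus\fh_F$ has determinant $1$, so
\begin{equation}\label{eqcenter}
\cov(\fL)\geq k+\cov(\fM).
\end{equation}
For $X\in\fM$ we have $X-f(X)\in\fL$. Hence the bilinear form
\[
b(X,Y)=f(XY)-f(X)f(Y)
\]
maps $\fM\times\fM$ into $\ell^k\cO$. The same holds for $b^\pm(X,Y)=b(X,Y)\pm b(Y,X)$.

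We claim that one of the forms $b^\pm$, written in a basis of $\fh_0$, has a minor of size $n-1$ and valuation at most $v(N)$. On $\prod_\sigma\End(W_\sigma\otimes F)$ we can write $f(a)=\sum_\sigma\tr(\varphi_\sigma a_\sigma)$. Since $f(1)=1$, some $\varphi=\varphi_\sigma$ satisfies $v(\tr\varphi)\leq0$. Write $\varphi=\psi+\xi$, with $\psi$ symmetric and $\xi$ antisymmetric. Identify the corresponding factor $\so_n(F)$ with $\bigwedge^2F^n$, equipped with its standard unimodular form. On this factor,
\[
b^-(X,Y)=\tr(\xi[X,Y]),\qquad -\tfrac12b^+(X,Y)=\langle D_\psi X,Y\rangle+\tr(\xi X)\tr(\xi Y).
\]

Suppose first that all entries of $\xi$ have positive valuation. Lemma \ref{lemwedge} gives $d_{n-1}(D_\psi)\leq0$. The matrix of $\tr(\xi X)\tr(\xi Y)$ has entries in the maximal ideal, so $d_{n-1}(\frac12b^+)\leq0$. The claim holds for $b^+$.

Suppose next that some entry of $\xi$ has valuation at most $0$. For every nonzero $\xi'\in\so_n(\Qb)$, the rank of $\tr(\xi'[X,Y])$ is the dimension of the adjoint orbit of $\xi'$. This is at least the dimension $2n-6$ of the minimal nilpotent orbit \cite{CM}, and $2n-6\geq n-1$. So the minors of size $n-1$, which are homogeneous polynomials over $\Z$, have no common nonzero zero. By the Nullstellensatz, the ideal they generate contains a nonzero integer multiple of a power of each coordinate. The claim follows for $b^-$ when $\xi$ is primitive, and then in general by homogeneity.

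Now choose a basis $(e_i)$ of $\fh_0$ and elements $\pi_i\in\cO$ such that $(\pi_ie_i)$ is a basis of $\fM$. Let $I$ and $J$ index the rows and columns of a minor given by the claim. The corresponding minor in the basis $(\pi_ie_i)$ has valuation at least $(n-1)k$. Therefore
\[
2\cov(\fM)\geq\sum_{i\in I}v(\pi_i)+\sum_{j\in J}v(\pi_j)\geq(n-1)k-v(N).
\]
With \eqref{eqcenter}, this proves \eqref{eqgoal}.

\textbf{Part 2. Optimality.} Fix an odd prime $\ell$ which splits completely in $F_0$. Then $V_\ell=W\oplus V'$ as a representation of $G_\ell$, where $G_\ell$ acts on $W=\Ql^n$ by similitudes of the standard form, with multiplier $\mu$. After a finite extension of $K$, we may assume that $\Gamma_\ell$ preserves $\Zl^n$ and a lattice $T'\subset V'$. Let $w$ be the first basis vector of $W$. For $j\geq1$ put
\begin{align*}
\Gamma^{(j)}&=\{x\in\Gamma_\ell:\mu(x)\equiv1\bmod\ell^{2j},\ xw\equiv w\bmod\ell^j\},\\
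\Lambda^{(j)}&=\{y\in\ell^j\Zl^n:\langle y,w\rangle\equiv0\bmod\ell^{2j}\}.
\end{align*}
Let $x\in\Gamma^{(j)}$. The identity $\langle xy,w\rangle=\mu(x)\langle y,x^{-1}w\rangle$ shows that $x$ preserves $\Lambda^{(j)}$. Moreover
\[
\mu(x)+1-2\langle xw,w\rangle=\langle xw-w,xw-w\rangle\equiv0\bmod\ell^{2j},
\]
so $xw-w\in\Lambda^{(j)}$. Thus $\Gamma^{(j)}$ fixes the class of $w$ in $W/\Lambda^{(j)}$, which has order $m=\ell^{2j}$.

Let $L_j$ be the fixed field of $\Gamma^{(j)}$. The lattice $\Lambda^{(j)}\oplus T'$ is the Tate module of an abelian variety $B_j/L_j$ isogenous to $A_{L_j}$, and $B_j(L_j)$ has a point of order $m$. The index $[\Gamma_\ell:\Gamma^{(j)}]$ is at most the number of pairs
\[
(u,y)\in(\Z/\ell^{2j}\Z)^\times\times(\Z/\ell^j\Z)^n\quad\text{with}\quad\langle y,y\rangle\equiv u\bmod\ell^j.
\]
By Hensel's lemma this number is $\ll\ell^{2j}\ell^{j(n-1)}=m^{h+\frac12}$.
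\end{proof}

\begin{remark}\label{remfixed}
The order of a torsion point on a fixed abelian variety is studied in \cite{LLZ}. In the present case the optimal exponent for $B=A$ is $2h-1$. Indeed, for every nonzero $x\in H_1(A(\mathbb C),\Qb)$, the map $X\mapsto Xx$ on $\Lie\MT(A)_{\Qb}$ has rank at least $n-1$. By the Nullstellensatz, $\{X\in\fg_\ell:Xx\in\ell^kT_\ell\}$ has index $\gg\ell^{k(n-1)}$ for every primitive $x\in T_\ell$. Lemma \ref{lemfix} and \eqref{eqindep} then give $[K(P):K]\geq c^{\omega(m)}m^{2h-1}$ for $P\in A(\Qb)$ of order $m$, with $c=c(A)>0$. The exponent is attained by an isotropic vector of $W$, whose orbit has dimension $n-1$. In particular, the exponent $2h$ in \cite[Theorem 5.1]{CF} should read $2h-1$.
\end{remark}

\section{New results concerning Brauer groups}\label{sec6}

Let $X$ be a K3 surface or an abelian variety over $K$. Put
\[
\Lambda_\ell=H^2(X_{\Qb},\Zl(1))/(\mathrm{NS}(X_{\Qb})\otimes\Zl),\qquad R_\ell=\Lambda_\ell\otimes\Ql.
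\]
The cohomology of $X_{\Qb}$ is torsion free, so the Kummer sequence gives an isomorphism of Galois modules
\begin{equation}\label{eqbr}
\Br(X_{\Qb})\simeq\bigoplus_\ell R_\ell/\Lambda_\ell.
\end{equation}

\begin{proof}[Proof of Corollary \ref{corK3}]
We use three known results. First, after one finite extension of $K$, the Kuga--Satake construction gives an abelian variety $A/K$ and Galois equivariant embeddings $R_\ell\subset\End(V_\ell(A))$ for all $\ell$ \cite{Del,And}. Secondly, the Mumford--Tate Conjecture holds for $X$ \cite{Tan,And}. Thus $R_\ell=T\otimes\Ql$, and the image of $G_\ell$ in $\GL(R_\ell)$ is the Hodge group of $T$ extended to $\Ql$. Thirdly, this group was determined by Zarhin \cite{Zar}. Over an algebraically closed field it has the following form.
\begin{itemize}
\item If $E$ is totally real, then $t\geq3$ and the group is $\mathrm{SO}_t^{[E:\Q]}$. It acts by the sum of the standard representations of its factors.
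\item If $E$ is a CM field, the group is $\GL_t^{[E:\Q]/2}$. It acts by the sum of the standard representations of its factors and their duals.
\end{itemize}
In particular, $R$ is a tensor system. In the first case every nonzero subrepresentation has ratio $t/\binom t2=2/(t-1)$. In the second case the largest ratio is $2t/t^2=2/t$. The corollary follows from \eqref{eqbr} and Theorem \ref{thmB}.
\end{proof}

For example, the exponent is $1/10$ for a K3 surface of geometric Picard number one with $E=\Q$. Note that the proof needs no integral form of the Kuga--Satake correspondence, because Theorem \ref{thmB} holds for all lattices at once.

The same argument applies to an abelian variety $A$ of dimension $g\geq2$. A polarization embeds $R_\ell$ in $\End(V_\ell)$, and $R_\ell$ has no $G_\ell$-invariants by \cite{Fal}. So $\beta(R)$ is the optimal exponent for $|\Br(A_{\Qb})^{\Gal_L}|$. If $G_\ell=\mathrm{GSp}_{2g}$ for all $\ell$, then $R_\ell$ is irreducible of dimension $2g^2-g-1$ and the image of $G_\ell$ has dimension $2g^2+g$. The exponent is then $1-1/g$.

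\end{document}
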